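\documentclass[10pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{dummy}{dummy}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Prob{\mathrm{Prob}}
\def\e{\varepsilon}

\title{Linear Mahler Measures and Minimal Heights of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine asymptotically the least Mahler measure of an integer
polynomial whose Newton polytope has dimension $n$ and at most $N$
vertices. Up to an error tending to zero as $n-\log_2N$ grows, it is the
Mahler measure of a linear form in $n-\log_2N$ variables. The result is
uniform in the degree and holds for canonical heights over all number
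fields.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a nonzero Laurent polynomial $P(x_1,\dots,x_r)$ let $m(P)$ be its
logarithmic Mahler measure, that is, the average of $\log|P|$ over the
torus $|x_1|=\dots=|x_r|=1$. The \emph{linear Mahler measures} are the
numbers
\[
\mu_n=m(1+x_1+\dots+x_n).
\]
Jensen's formula gives $\mu_1=0$, and Smyth \cite{Sm1} found that
\[
\mu_2=\frac{3\sqrt3}{4\pi}L(\chi_{-3},2)=0.3230\ldots,\qquad
\mu_3=\frac{7}{2\pi^2}\zeta(3).
\]
Rodriguez-Villegas \cite{BLVD} conjectured that
\begin{equation}\label{RV}
\mu_4=6\Bigl(\frac{\sqrt{15}}{2\pi}\Bigr)^5L(f_{15},4),\qquad
\mu_5=\frac{648}{\pi^6}L(f_6,5)
\end{equation}
for newforms $f_{15}$, $f_6$ of weights $3$, $4$ and levels $15$, $6$.
Shinder and Vlasenko \cite{SV} expressed $\mu_4$ through double L-values.
Zhou \cite{Zh} expresses every $\mu_n$ through a determinant of Bessel
moments, and reports that Brunault and Wang have proved both formulas
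\eqref{RV}. For large $n$ one has (\cite{MS}, \cite{RTV})
\begin{equation}\label{asym}
\mu_n=\frac12\log n-\frac\gamma2+O\Bigl(\frac{\log n}n\Bigr),
\end{equation}
where $\gamma$ is Euler's constant.

Smyth's evaluations arose in connection with Boyd's study \cite{Bo} of
small Mahler measures in several variables. Call the dimension of the
Newton polytope $\Delta(P)$ the \emph{dimension} of $P$. Boyd asked how
small the measure of an irreducible integer polynomial of large dimension
can be. Linear forms are the natural candidates for the minimum. Some
hypothesis is needed to exclude the product $(1+x_1)\cdots(1+x_n)$, which
has measure $0$ and $2^n$ terms. We show that a count of the terms, or
just of the vertices of $\Delta(P)$, is such a hypothesis, and that under
it linear forms are asymptotically extremal.

To include algebraic coefficients, suppose that the coefficients of $P$
lie in a number field $K$ and generate the fractional ideal
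$\mathfrak c$. The canonical height of the hypersurface $P=0$ is
\[
h(P)=\frac1{[K:\Q]}\Bigl(\;\sum_{\sigma:K\to\mathbb C}m(P^\sigma)
-\log\mathrm N\mathfrak c\Bigr).
\]
For integer coefficients $h(P)\le m(P)$, with equality if they are
coprime.

\vskip0.5cm
{\bf Theorem.} \emph{Let $P$ be a Laurent polynomial with algebraic
coefficients whose Newton polytope has dimension $n$ and at most $N$
vertices. If $\kappa=n-\log_2N\ge1$, then
\[
h(P)\;\ge\;\frac12\log\kappa-\frac\gamma2-C\kappa^{-1/11}
\]
with an absolute constant $C$. For all such $n$ and $N$ this bound is
attained, up to the value of $C$, by a polynomial}
\begin{equation}\label{extr}
(1+x_1+\dots+x_k)(1+x_{k+1})\cdots(1+x_n).
\end{equation}
\vskip0.3cm

This is Corollary~\ref{cor:main} below. It implies that
\begin{equation}\label{lin}
h(P)\;\ge\;m(1+x_1+\dots+x_n)-o(1)\qquad(n\to\infty)
\end{equation}
for all polynomials of dimension $n$ with $2^{o(n)}$ terms, and in
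particular for all those of total degree $o(n)$. We also prove
\eqref{lin}, with no restriction on the number of vertices, when some
facet of $\Delta(P)$ lies opposite to a vertex. This covers the graph
$z=A(x)$ of any Laurent polynomial. If $\Delta(P)$ is a simplex, then
\eqref{lin} holds without the error term. The numbers in \eqref{RV} are
therefore the least heights of hypersurfaces in $\mathbb P^4$ and
$\mathbb P^5$ which avoid the coordinate points.

The earlier lower bounds known to us do not grow with the dimension.
Smyth \cite{Sm2} showed that $m(P)$ is at least the measure of each face
polynomial. The bounds of Dobrowolski and Smyth \cite{DS} and of Akhtari
and Vaaler \cite{AV} compare $m(P)$ with a single coefficient, with a loss
depending on the number of terms. The bound of Amoroso and David \cite{AD}
for hypersurfaces tends to zero as the degree grows. Our proof uses the
degeneration argument of \cite{Sm2} and three other known tools: the
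convexity of the Ronkin function \cite{PR}, polytopes with two levels
\cite{GPT}, and the embedding of analytic martingales in planar Brownian
motion (see \cite{Ga} for such martingales). Repeated use of Jensen's
formula in one variable plays the role here that a single use plays in
\cite[Section~4]{SV}.

Let us also say what is not proved. We give no closed form for $\mu_n$
with $n\ge6$. The minimum is found exactly only in the cases of
Section~\ref{sec:exact}. Finally, irreducibility is never used, so the
Theorem says nothing about irreducible polynomials whose Newton polytope
has $2^n$ or more vertices.

\medskip

In Section~\ref{sec:np} we delete terms of $P$, without changing the
dimension or increasing the measure, until the polytope has only two
levels in the direction of each facet. In Section~\ref{sec:tree} we remove
what behaves like the binomial factors in \eqref{extr}, at the cost of
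$\log_2N+1$ dimensions. Section~\ref{sec:thin} states the two analytic
theorems which compare the remaining polynomial with a uniform random
walk, and Section~\ref{sec:proofs} proves them. The main results follow in
Section~\ref{sec:min}, and Section~\ref{sec:exact} gives the exact cases.

\section{Mahler Measures and Newton Polytopes}\label{sec:np}

We treat all conjugates of a polynomial at once. A \emph{system} is a
finite family $P=(P^\sigma)_{\sigma\in\Sigma}$ of complex Laurent
polynomials $P^\sigma=\sum_va_v^\sigma x^v$ with a common nonempty
support. We write $\E$ for the average over $\Sigma$ and the torus. With
$\log^\pm t=\max(0,\pm\log t)$, put
\[
m(P)=\E\log|P|,\qquad m^+(P)=\E\log^+|P|,\qquad V(P)=\E(\log^-|P|)^2.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
m^+(P)\le m(P)+\sqrt{V(P)}.
\end{equation}
A \emph{part} of $P$ is the sum of the terms whose exponents lie in a
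given nonempty subset of the support. The part lying on a face $F$ of
$\Delta(P)$ is denoted by $P_F$ and is called a face of $P$.

We call $P$ \emph{admissible} if $\E\log|a_v|\ge0$ for every vertex $v$ of
$\Delta(P)$. A polynomial over a number field $K$ gives the system
$(\mathrm N\mathfrak c)^{-1/[K:\Q]}P^\sigma$. Its measure is $h(P)$, and
it is admissible because $|\mathrm Na_v|\ge\mathrm N\mathfrak c$. It is
therefore enough to bound the measures of admissible systems.

Two operations leave the measures of all parts unchanged. The first is
\emph{rescaling}: each $P^\sigma$ is multiplied by a number
$\lambda_\sigma>0$, where $\prod\lambda_\sigma=1$. The second replaces
each exponent $v$ by $\phi(v)$, where $\phi$ is an injective affine map on
the affine hull of the support which takes the support to integer points.
This even preserves the joint distribution of the absolute values of all
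parts. Indeed, the distribution of $(x^{v-v_0})_v$ depends only on the
linear relations between the vectors $v-v_0$.

A decomposition $P=A_0+\dots+A_k$ into parts with disjoint supports is a
\emph{splitting} if for each $i$ there is a rational affine function
$\ell_i$ equal to $1$ on the support of $A_i$ and to $0$ on the other
supports. Grouping the parts of a splitting gives a splitting. Write
$d\,\ell_i(v)=\langle w,v\rangle+c$ with integral $d>0$, $w$, $c$. For
$|t|=1$ the substitution $x\mapsto t^wx$ preserves the measure on the
torus. It multiplies $A_i$ by $t^{d-c}$ and the other parts by $t^{-c}$.
Hence
\begin{equation}\label{rot}
|P|\quad\text{is distributed as}\quad|y_0A_0+\dots+y_kA_k|,
\end{equation}
where the $y_i$ are new independent variables on the unit circle.

\begin{proposition}\label{split}
For a splitting $P=A_0+\dots+A_k$ one has
\begin{equation}\label{conv}
m(P)\ge\mu_k+\frac1{k+1}\sum_{i=0}^km(A_i).
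\end{equation}
For a splitting $P=A+B$ one has
\begin{equation}\label{two}
m(P)=\E\log\max(|A|,|B|),\qquad m^+(P)\ge m^+(A),\qquad V(P)\le V(A)+1.
\end{equation}
\end{proposition}

\begin{proof}
The Ronkin function $\rho(u)=m(e^{u_0}y_0+\dots+e^{u_k}y_k)$ is the torus
average of a plurisubharmonic function, so it is convex. It is also
symmetric. If $\bar u$ is the mean of the $u_i$, it follows that
$\rho(u)\ge\rho(\bar u,\dots,\bar u)=\bar u+\mu_k$. Taking
$u_i=\log|A_i|$ and using \eqref{rot} we get \eqref{conv}.

The first two statements in \eqref{two} follow from \eqref{rot}, Jensen's
formula and the subharmonicity of $\log^+|z|$. For the third, fix nonzero
values $a,b$ of $A,B$ and let $u=\log\max(|a|,|b|)$. Then $\log|a+yb|$ is
distributed as $u+\xi$, where $\xi=\log|1+ry|$ for some $r\le1$. The
Fourier series of $\xi$ shows that
\begin{equation}\label{xi}
\E\xi=0,\qquad\frac{r^2}2\le\E\xi^2=\frac12\sum_{j\ge1}\frac{r^{2j}}{j^2}<1.
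\end{equation}
The function $g(u)=\min(u,0)^2$ is nonincreasing and satisfies
$g(u+\xi)\le g(u)+g'(u)\xi+\xi^2$. So the mean of $g(u+\xi)$ is at most
$g(\log|a|)+1$.
\end{proof}

We call a system \emph{reduced} if for every facet $H$ of $\Delta(P)$ the
support lies in two parallel hyperplanes of the affine hull, one of which
contains $H$. There is then a nonconstant affine function $\ell_H$ which
vanishes on $H$ and takes only the values $0$ and $1$ on the support. The
face $H^{\rm op}=\{\ell_H=1\}$ is the face \emph{opposite} to $H$, and
$P=P_H+P_{H^{\rm op}}$ is a splitting.

Every facet of a face $F$ has the form $F\cap H$ for a facet $H$ of
$\Delta(P)$, so faces of reduced systems are reduced. Let
$F_0\subset\dots\subset F_n=\Delta(P)$ be a complete flag of faces, with
$F_{i-1}=F_i\cap H_i$. The functions $\ell_{H_1},\dots,\ell_{H_n}$ have
the single common zero $F_0$, so they are coordinates on the affine hull.
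In these coordinates a reduced system becomes
\begin{equation}\label{flag}
a+\sum_{i=1}^ny_i\,b_i(y_1,\dots,y_{i-1}),\qquad b_i\ne0,
\end{equation}
with all exponents in $\{0,1\}^n$, and each $y_ib_i$ is a face. In
particular a reduced system has at most $2^n$ terms, and all points of its
support are vertices. Applying \eqref{two} along a flag, we find for every
face $F$ and every vertex $v$ of a reduced system that
\begin{equation}\label{faces}
m(P_F)\le m(P),\qquad m^+(P_F)\le m^+(P),\qquad V(P)\le V(a_v)+\dim P.
\end{equation}
So all faces of a reduced admissible system have nonnegative measure.

\begin{proposition}\label{red}
Every admissible system $P$ has a reduced admissible part $Q$ with
$\dim Q=\dim P$ and $m(Q)\le m(P)$, whose support consists of vertices of
$\Delta(P)$.
\end{proposition}

\begin{proof}
Let $H$ be a facet. Choose an integer vector $w$ for which
$\langle w,\cdot\rangle$ attains its minimum on $\Delta(P)$ exactly along
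$H$, and let $H'$ be the face where it attains its maximum. As a Laurent
polynomial in $t$, the extreme coefficients of $P(t^wx)$ are $P_H(x)$ and
$P_{H'}(x)$. By Jensen's formula
\begin{equation}\label{slab}
m(P)\ge\E\log\max(|P_H|,|P_{H'}|)=m(P_H+P_{H'}).
\end{equation}
The polytope of $P_H+P_{H'}$ has the same dimension as $\Delta(P)$, and
its vertices are vertices of $\Delta(P)$. If $P$ is not reduced, we can
choose $H$ so that $P_H+P_{H'}$ has fewer terms than $P$. We repeat this
step until the system is reduced.
\end{proof}

\section{Splittings into two and three parts}\label{sec:tree}

The logarithm of the absolute value of \eqref{extr} fluctuates by about
$\sqrt{n-k}$, and the measure does not detect this. The next proposition
finds a large face on which such fluctuations are absent.

\begin{proposition}\label{tree}
Let $P$ be a reduced admissible system of dimension $n$ with at most $N$
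terms.
\begin{enumerate}
\item If $N<2^n$, then $m(P)\ge\mu_2$.
\item After a rescaling, $P$ has a face $Q$ with
\[
\dim Q\ge n-\log_2N-1,\qquad V(Q)\le7\,m(P).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that a reduced system of positive dimension splits either into
two facets or into three faces. Take a facet $H$. If $H^{\rm op}$ is a
facet, we have the first case. Otherwise $H^{\rm op}$ is properly
contained in a facet $H'$. On the support, the pair $(\ell_H,\ell_{H'})$
then takes the values $(1,0)$, $(0,1)$, $(0,0)$, and not the value
$(1,1)$. So $\ell_H$, $\ell_{H'}$ and $1-\ell_H-\ell_{H'}$ define a
splitting into three faces.

Split $P$ in this way, then split each part, and continue until only
monomials are left. Suppose that the vertex $v$ is reached after $s(v)$
splittings into two facets and $t(v)$ splittings into three faces. The
weights $p(v)=2^{-s(v)}3^{-t(v)}$ have sum $1$. Induction using
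\eqref{conv} gives
\begin{equation}\label{avg}
m(P)\ge\sum_vp(v)\bigl(\E\log|a_v|+\mu_2\,t(v)\bigr)
\ge\mu_2\sum_vp(v)\,t(v).
\end{equation}

If no splitting into three faces occurs, then $s(v)=n$ for all $v$, and
there are $2^n$ vertices. If one does occur, the face being split has
measure at least $\mu_2$ by \eqref{conv}. With \eqref{faces} this
proves (1).

The vertices with $2^{s(v)}>2N$ have total weight less than $1/2$. By
\eqref{avg}, those with $t(v)>2m(P)/\mu_2$ have total weight at most
$1/2$. As $2/\mu_2<7$, some vertex $v$ satisfies
\[
s(v)\le\log_2N+1,\qquad t(v)\le7\,m(P).
\]
Rescale $P$ so that $|a_v^\sigma|$ does not depend on $\sigma$. This
common value is at least $1$, so $V(a_v)=0$. It remains to find a face $G$
of codimension $s(v)$ with $V(P_G)\le t(v)$.

We use induction on the number of splittings leading to $v$. If there are
none, the claim is clear. Let $P_F$ be the part containing $v$ in the
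first splitting, and let $G'\subset F$ be the face given by the induction
hypothesis for $P_F$. If the first splitting is into two facets, take
$G=G'$.

Otherwise $G'$ has codimension $s(v)$ in $F$, and $V(P_{G'})\le t(v)-1$.
There is a face $G$ of codimension $s(v)$ in $\Delta(P)$ with
$G\cap F=G'$. Indeed, a facet of $F$ is cut out by a facet of $\Delta(P)$,
and we can repeat this inside that facet along a chain of faces from $F$
down to $G'$. Since $P=P_F+(P-P_F)$ is a splitting, $P_G$ either equals
$P_{G'}$ or splits into $P_{G'}$ and one more part. By \eqref{two},
$V(P_G)\le t(v)$.
\end{proof}

\section{Comparison with a random walk via thin faces}\label{sec:thin}

One can read \eqref{flag} as a walk in the plane whose $i$th step has a
uniformly distributed direction $y_i$ and a length $|b_i|$ determined by
the earlier steps. For a linear form with unit coefficients all the
lengths equal $1$. In general we only know that $\E\log|b_i|\ge0$, and the
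lengths may be strongly correlated.

Call a reduced system \emph{$D$-thin} if $\dim H^{\rm op}\le D$ for every
facet $H$. Faces of a $D$-thin system are $D$-thin, and linear forms are
$0$-thin. The first theorem finds a thin face of small codimension when
$m^+$ is small.

\begin{theorem}\label{Thm1}
Let $Q$ be a reduced admissible system, and let $T\ge1+m^+(Q)$ and
$\Lambda\ge1$. Then $Q$ has a $710\,T^2\Lambda$-thin face of codimension
at most $710\,T^2e^{2m(Q)}/\Lambda$.
\end{theorem}

The second theorem shows that the measure of a thin system is almost as
large as \eqref{asym}.

\begin{theorem}\label{Thm2}
Let $Q$ be a reduced admissible $D$-thin system of dimension $n\ge3$,
where $D\ge\log n$ and $12D^{3/2}\le n^{1/4}$. Then
\[
m(Q)\ge\frac12\log n-\frac\gamma2-12\,D^{3/2}n^{-1/4}.
\]
\end{theorem}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Start from $R_0=Q$. As long as $R_{j-1}$ has a facet whose opposite face
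$B_j$ satisfies $e^{2m(B_j)}>\Lambda$, let $R_j=R_{j-1}-B_j$ be that
facet. By Lemma~\ref{energy} below, the process stops after at most
$710\,T^2e^{2m(Q)}/\Lambda$ steps.

Let $B$ be opposite to a facet of the last system. Then
$e^{2m(B)}\le\Lambda$. As a face of $Q$, the system $B$ is reduced and
admissible, and $T\ge1+m^+(B)$. Apply Lemma~\ref{energy} to a complete
flag of $B$. Every term of the sum is at least $1$, so
$\dim B\le710\,T^2\Lambda$.
\end{proof}

\begin{lemma}\label{energy}
Let $R_0$ be a reduced admissible system and $T\ge1+m^+(R_0)$. For
$1\le j\le s$ let $R_j$ be a facet of $R_{j-1}$, and put
$B_j=R_{j-1}-R_j$. Then
\[
\sum_{j=1}^se^{2m(B_j)}\le710\,T^2e^{2m(R_0)}.
\]
\end{lemma}

\begin{proof}
The function $\Psi(u)=T^2e^{-|u|/T}+2T\max(u,0)$ is positive, increasing
and of class $C^2$, with $\Psi''(u)=e^{-|u|/T}$. We claim that for nonzero
complex $a,b$
\begin{equation}\label{local}
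\E_y\Psi(\log|a+yb|)-\Psi(\log|a|)\ge
\frac1{32}\,e^{-|\log|a||/T}\min(1,|b/a|)^2 .
\end{equation}
Since $\Psi(\log|z|)$ is subharmonic, the left side is nondecreasing in
$|b|$. We may thus replace $|b|$ by $r|a|$, where
$r=\frac12\min(1,|b/a|)$. Put $u=\log|a|$ and $\xi=\log|1+ry|$. Then
$|\xi|\le\log2$, so $\Psi''\ge\frac12e^{-|u|/T}$ between $u$ and $u+\xi$.
By Taylor's formula and \eqref{xi}, the left side of \eqref{local} is at
least $\frac18r^2e^{-|u|/T}$, as claimed.

Take $a=R_j$ and $b=B_j$. By \eqref{two} and \eqref{faces},
\begin{align*}
\E\bigl|\log|R_j|\bigr|&=2m^+(R_j)-m(R_j)\le2T,\\
\E\log\min(1,|B_j/R_j|)&=m(B_j)-m(R_{j-1})\ge m(B_j)-m(R_0).
\end{align*}
We average \eqref{local}, using \eqref{rot} on the left and the convexity
of the exponential on the right. This gives
\[
\E\Psi(\log|R_{j-1}|)-\E\Psi(\log|R_j|)\ge
\frac1{32e^2}\,e^{2m(B_j)-2m(R_0)}.
\]
The sum of the left sides is at most
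$\E\Psi(\log|R_0|)\le T^2+2Tm^+(R_0)\le3T^2$, and $96e^2<710$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Write $Q$ in the form \eqref{flag} and put $\delta=D^{3/2}n^{-1/4}$. We
prove for each single polynomial of the system, without using
admissibility, that
\begin{equation}\label{single}
m(Q)\ge\frac1n\sum_{i=1}^nm(b_i)+\frac12\log n-\frac\gamma2-12\delta.
\end{equation}
The theorem follows by averaging over $\Sigma$, since the faces $y_ib_i$
of an admissible system have nonnegative measure. For the rest of this
section $Q$ is one complex polynomial and $X_i=\log|b_i|$. Multiplying $Q$
by a constant does not affect \eqref{single}, so we assume that
\begin{equation}\label{norm}
\E(X_1+\dots+X_n)=0.
\end{equation}

We use standard properties of planar Brownian motion \cite{MP}. Let
$W_1,\dots,W_n$ be independent complex Brownian motions started at $0$,
with $\E|W_i(s)|^2=s$. The time $\tau_i$ at which $W_i$ leaves the unit
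disc has mean $1$ and variance $1/2$. By rotation invariance the exit
point $y_i=W_i(\tau_i)$ is uniformly distributed and independent of
$\tau_i$. We take these points as the variables in \eqref{flag}.

Define a path $Z$ which starts at $a$ and moves in $n$ stages. Its
displacement during the $i$th stage is $b_iW_i(s/|b_i|^2)$ for
$0\le s\le|b_i|^2\tau_i$. After the last stage it continues as an
independent Brownian motion. The number $b_i$ is almost surely nonzero and
is determined by the earlier stages. By scaling, rotation invariance and
the strong Markov property, $Z$ is a Brownian motion. The end of the last
stage is a stopping time, and
\[
\tau=\sum_{i=1}^ne^{2X_i}\tau_i,\qquad Z(\tau)=Q(y_1,\dots,y_n).
\]

Put $\e=2\delta\le1/6$ and $t=(1-3\e)n$. Up to time $\tau$ the path stays
in a fixed disc. Optional stopping for the subharmonic function
$\log\max(|z|,\eta)$, followed by $\eta\to0$, gives
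\[
m(Q)\ge\E\log|Z(\min(\tau,t))|.
\]
On the event $\tau<t$, the conditional mean of $\log|Z(t)|$ given the path
up to time $\tau$ is at most $\frac12\log(|Q|^2+t)$, by concavity of the
logarithm. This is at most $\log|Q|+\frac12\log(1+n)+\log^-|Q|$. Writing
$p=\Prob(\tau<t)$, we obtain
\[
m(Q)\ge\E\log|Z(t)|-\sqrt p\,\Bigl(\frac12\log(1+n)+\sqrt{V(Q)}\Bigr).
\]

By Lemmas~\ref{moments} and~\ref{clock} below, the bracket is at most $3D$
and $\sqrt p\le3D^2/(\e\sqrt n)$. Their product is at most
$9\delta^2/\e<5\delta$. The variable $W_1(t)$ is rotation invariant and
$|W_1(t)|^2/t$ is exponential with mean $1$. So Jensen's formula gives
\[
\E\log|Z(t)|\ge\E\log|W_1(t)|=\frac12\log t-\frac\gamma2
\ge\frac12\log n-\frac\gamma2-3\e.
\]
Since $3\e=6\delta$, this proves \eqref{single}.
\end{proof}

In the two remaining lemmas we keep the notation of this proof. Note that
$D\ge\log n>1$.

\begin{lemma}\label{moments}
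One has $\E(X_1+\dots+X_n)^2\le4nD^4$ and $V(Q)\le3D^2$.
\end{lemma}

\begin{proof}
The face $y_ib_i$ is contained in $H_i^{\rm op}$. So it has dimension at
most $D$ and at most $2^D$ terms. Let $e^{\alpha_i}$ be the largest
absolute value of its coefficients. Then $X_i\le\alpha_i+D$, and
$V(e^{-\alpha_i}b_i)\le D$ by \eqref{faces}. Hence the variance of $X_i$
is at most
\[
\E(X_i-\alpha_i)^2\le D^2+D\le2D^2.
\]

Let $L_i\subset\Q^n$ be the span of the differences of the exponents of
$b_i$. The function $|b_i|$ depends only on the characters $y^u$ with
$u\in L_i\cap\Z^n$. So $X_i$ and $X_j$ are independent when
$L_i\cap L_j=0$.

Fix $i$ and choose a set of at most $D$ coordinates to which $L_i$
projects injectively. If $L_i\cap L_j\ne0$, one of these coordinates, say
the $h$th, is not constant on the support of $y_jb_j$. That support then
contains a point $v_j$ of $H_h^{\rm op}$. The last nonzero coordinate of
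$v_j$ is the $j$th, so the points $v_j$ for different $j$ are linearly
independent. Hence $H_h^{\rm op}$ contains at most $D+1$ of them. It
follows that $X_i$ is independent of $X_j$ for all but at most
$D(D+1)\le2D^2$ values of $j$. Summing the covariances and using
\eqref{norm} gives the first bound.

By \eqref{norm} some $i$ has $\E X_i\ge0$, and then $\alpha_i\ge-D$. So
the face $H_i^{\rm op}$ has a coefficient of absolute value at least
$e^{-D}$. By \eqref{two} and \eqref{faces},
\[
V(Q)\le1+V(Q_{H_i^{\rm op}})\le1+D^2+D\le3D^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{clock}
One has $\Prob\bigl(\tau<(1-3\e)n\bigr)\le9D^4/(n\e^2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{moments} and Chebyshev's inequality, the event
$\sum X_i<-\e n$ has probability at most $4D^4/(n\e^2)$. Condition on
values of $y_1,\dots,y_n$ outside this event. The $X_i$ are then fixed,
and the joint distribution of the $\tau_i$ is unchanged.

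If some $X_i$ exceeds $\log n$, then $\tau<n$ implies $\tau_i<1/n$. By
Doob's maximal inequality this has probability at most $1/n$.

Otherwise put $w_i=\max(0,1+2X_i)$. Then $w_i\le e^{2X_i}$, $w_i\le3D$ and
$\sum w_i\ge(1-2\e)n$. So $\tau\ge\sum w_i\tau_i$, and this sum has mean
at least $(1-2\e)n$ and variance at most $\frac92nD^2$. It is less than
$(1-3\e)n$ with probability at most $\frac92D^2/(n\e^2)$.

In both cases the conditional probability is at most $5D^4/(n\e^2)$.
\end{proof}

\section{Minimal heights of hypersurfaces}\label{sec:min}

We first combine the two theorems. All implied constants below are
absolute.

\begin{proposition}\label{comb}
Let $\kappa$ be sufficiently large, and let $Q$ be a reduced admissible
system with $\dim Q\ge\kappa-1$ and $V(Q)\le4\log\kappa$. Then
\[
m(Q)\ge\frac12\log\kappa-\frac\gamma2-O(\kappa^{-1/11}).
\]
\end{proposition}

\begin{proof}
We may assume that $m(Q)\le\frac12\log\kappa$. Then
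$m^+(Q)\le2+\log\kappa$ by \eqref{CS}. Apply Theorem~\ref{Thm1} with
$T=3+\log\kappa$ and $\Lambda=\kappa^{1/10}$. Passing to a smaller face if
necessary, we get a $D$-thin face of dimension $k$, where
\[
D=710\,T^2\kappa^{1/10},\qquad
k=\bigl\lceil\kappa-1-710\,T^2\kappa^{9/10}\bigr\rceil.
\]
For large $\kappa$ Theorem~\ref{Thm2} applies to this face. With
\eqref{faces} it gives
\[
m(Q)\ge\frac12\log k-\frac\gamma2-12D^{3/2}k^{-1/4}
\ge\frac12\log\kappa-\frac\gamma2-O\bigl(\kappa^{-1/10}\log^3\kappa\bigr).
\qedhere
\]
\end{proof}

For $N\ge n+1$ let $\lambda(n,N)$ be the infimum of $h(P)$ over all
Laurent polynomials with algebraic coefficients whose Newton polytope has
dimension $n$ and at most $N$ vertices.

\begin{corollary}\label{cor:main}
If $\kappa=n-\log_2N\ge1$, then
\[
\lambda(n,N)=\frac12\log\kappa-\frac\gamma2+O(\kappa^{-1/11})
=\mu_{\lceil\kappa\rceil}+O(\kappa^{-1/11}).
\]
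The same holds for the infimum of $m(P)$ over integer polynomials of
dimension $n$ with at most $N$ terms.
\end{corollary}

\begin{proof}
Since $h(P)\ge0$, for the lower bound we may assume that $\kappa$ is large
and that $h(P)\le\frac12\log\kappa$. Proposition~\ref{red} gives a reduced
admissible system of dimension $n$, with at most $N$ terms and measure at
most $h(P)$. By Proposition~\ref{tree}, after a rescaling it has a face
$Q$ with $\dim Q\ge\kappa-1$ and $V(Q)\le7h(P)\le4\log\kappa$. As
$h(P)\ge m(Q)$, the lower bound follows from Proposition~\ref{comb}.

The polynomial \eqref{extr} has height and measure $\mu_k$, and it has
$(k+1)2^{n-k}$ terms. This number is at most $N$ exactly when
$k-\log_2(k+1)\ge\kappa$, which holds for $k=n$. The least positive $k$
with this property is $\kappa+O(\log2\kappa)$. Now \eqref{asym} gives the
upper bound, and also the second equality.
\end{proof}

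\begin{corollary}\label{cor:lin}
Let $P$ have algebraic coefficients and dimension $n$. Then
$h(P)\ge\mu_n-o(1)$ as $n\to\infty$ in each of the following cases.
\begin{enumerate}
\item The polytope $\Delta(P)$ has $2^{o(n)}$ vertices.
\item $P$ is an ordinary polynomial, in any number of variables, of total
degree $o(n)$.
\item For some facet of $\Delta(P)$, the other supporting hyperplane
parallel to it meets $\Delta(P)$ in a single point.
\end{enumerate}
In case {\rm(3)} the error is $O(n^{-1/11})$.
\end{corollary}

\begin{proof}
Case (1) follows from Corollary~\ref{cor:main} and \eqref{asym}. In case
(2) the support projects injectively to some $n$ of the coordinates. So a
polynomial of degree $d=o(n)$ has at most $\binom{n+d}d=2^{o(n)}$ terms.

In case (3), begin the reduction of Proposition~\ref{red} with the given
facet. This produces a pyramid with some apex $v$. The later steps keep
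the dimension, so they keep $v$. The resulting system $Q$ therefore splits
into $a_vx^v$ and one more part. After a rescaling $V(a_v)=0$, and then
$V(Q)\le1$ by \eqref{two}. Apply Proposition~\ref{comb} with $\kappa=n$.
\end{proof}

The polynomials \eqref{extr} with $n-k$ proportional to $n$ show that
$o(n)$ cannot be replaced by $cn$ in (1) or (2), for any $c>0$. Applying
(3) to $A(x)+z$ and using Jensen's formula in $z$, we also get
\[
m^+(A)\ge\mu_{n+1}-O(n^{-1/11})
\]
for \emph{every} integer Laurent polynomial $A$ of dimension $n\ge1$. For
$A=1+x_1+\dots+x_n$ the left side equals $\mu_{n+1}$.

\section{Explicit values of the minimum}\label{sec:exact}

At both ends of the range $n+1\le N<2^n$ the minimum is exactly a linear
Mahler measure.

\begin{proposition}\label{exact}
For $n\ge2$ one has
\[
\lambda(n,n+1)=\mu_n,\qquad
\lambda(n,N)=\mu_2\quad\text{if }\ \tfrac34\,2^n\le N<2^n.
\]
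\end{proposition}

\begin{proof}
If $\Delta(P)$ is a simplex, Proposition~\ref{red} leaves exactly the
$n+1$ terms at its vertices. They form a splitting, so $h(P)\ge\mu_n$ by
\eqref{conv}. The second lower bound follows from Propositions~\ref{red}
and~\ref{tree}(1). The two bounds are attained by \eqref{extr} with $k=n$
and $k=2$.
\end{proof}

A hypersurface of degree $d$ in $\mathbb P^n$ avoids the coordinate points
exactly when its equation contains all the monomials $x_i^d$. Its Newton
polytope is then a simplex. So in every degree the least canonical height
of such a hypersurface is $\mu_n$, and the Fermat hypersurface attains it.
For plane curves this minimum is $\frac{3\sqrt3}{4\pi}L(\chi_{-3},2)$, and
for surfaces it is $\frac7{2\pi^2}\zeta(3)$.

Finally, suppose only that some facet of $\Delta(P)$ is a simplex.
Applying \eqref{slab} and then the proof of Proposition~\ref{exact} to
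that facet gives $h(P)\ge\mu_{n-1}$. This is again sharp. The polynomial
\[
(x_1+\dots+x_n)+(x_1^{-1}+\dots+x_n^{-1})
\]
has the cross-polytope as its Newton polytope, and it splits into two
complex conjugate parts. By \eqref{two} its measure is $\mu_{n-1}$. It has
only $2n$ terms, so the error term in \eqref{lin} cannot be omitted in
general.

\end{document}
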